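\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ee}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Large data scattering for DNLS]{Large data well-posedness and scattering for
Schr\"odinger equations with a derivative nonlinearity at the scaling critical regularity}
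\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the equation $(i\p_t+\Delta)u=\p_k(\overline u^m)$ on $\R^d$ with $m\ge3$.
Hirayama (2013) proved global well-posedness and scattering for data which are small in the
scaling critical Sobolev space. In the $L^2$ critical case $d=1$, $m=3$ we remove the smallness
assumption: every datum in $H^s(\R)$, $s\ge0$, generates a global solution which scatters.
The proof uses a normal form, a long-time estimate with a polynomial gain, and an interaction
Morawetz estimate built on the indefinite Hamiltonian of the equation. For all other $d$ and $m$
we show that smallness of the weaker norm $\dot B^{s_c}_{2,\infty}$ is enough.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the initial value problem
\begin{equation}\label{eq}
\begin{cases}
(i\p_t+\Delta)u=\p_k(\overline u^m),\quad (t,x)\in\R\times\R^d,\\
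u(0,x)=u_0(x),\quad x\in\R^d,
\end{cases}
\end{equation}
for a complex valued function $u$, an integer $m\ge3$ and $1\le k\le d$. The dilation
$u\mapsto\lambda^{1/(m-1)}u(\lambda^2t,\lambda x)$ preserves the equation and the
$\dot H^{s_c}$ norm of the datum, where $s_c=d/2-1/(m-1)$. Smooth solutions conserve the $L^2$
norm, and this norm is critical exactly when $(d,m)=(1,3)$. Our purpose is to construct global
scattering solutions whose critical Sobolev norm is not small.

We begin with related equations. For a general derivative nonlinearity even local existence may
fail; Kondo and Okamoto (\cite{KO}) recently characterized the nonlinearities on $\R$ for which
local well-posedness holds in $H^s$, $s>5/2$. Global results for small data can be found in
\cite{BWX}, \cite{Po}, \cite{WaB}. For the nonlinearity $i\p_x(|u|^2u)$, Harrop-Griffiths,
Killip, Ntekoume and Vi\c san (\cite{HKNV}) used complete integrability to prove global
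well-posedness in $L^2(\R)$. Among non-integrable $L^2$ critical equations on the line, Dodson
proved scattering for all data for the defocusing quintic Schr\"odinger equation (\cite{Do16}) and
the defocusing quintic KdV equation (\cite{Do17}). The latter result rests on a monotonicity
formula of Tao (\cite{Ta}) and a reduction of Killip, Kwon, Shao and Vi\c san (\cite{KKSV}).

We turn to \eqref{eq} itself. Gr\"unrock (\cite{Gr}) proved local well-posedness in $H^s$ for
$s>s_c$; for $(d,m)=(1,3)$ this goes back to Takaoka (\cite{Tak}). Gr\"unrock also obtained
global well-posedness in the $L^2$ subcritical case $(d,m)=(1,2)$. Hirayama reached the critical
regularity. He proved global well-posedness and scattering for small data in $\dot H^{s_c}$ and
in $H^s$, $s\ge s_c$, for $m=2$, $d\ge2$ (\cite{Hi14}) and for $m\ge3$, $d\ge1$
(\cite[Theorem 1.1, Corollary 1.2]{Hi}). To our knowledge, global existence for large data has
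not been proved for any $m\ge3$, even in the Schwartz class. One obstacle is that no coercive
energy is known. In one dimension the Hamiltonian lies at the level of $\dot H^{1/2}$, and its
quadratic part $\im\int\overline u\,\p_xu\,dx$ has no sign.

Our main result removes the smallness assumption when the critical norm is conserved.

\begin{thm}\label{main1}
Let $d=1$ and $m=3$.\\
{\rm (i)} For every $u_0\in L^2(\R)$, \eqref{eq} has a solution
$u\in C(\R;L^2)\cap L^6(\R\times\R)$. It is unique in $C(I;L^2)\cap L^6(I\times\R)$ on every
compact interval $I\ni0$. There is a nondecreasing function $C:[0,\infty)\to[0,\infty)$ such that
\[
\|u(t)\|_{L^2}=\|u_0\|_{L^2},\qquad \|u\|_{L^6(\R\times\R)}\le C(\|u_0\|_{L^2}).
\]
{\rm (ii)} For every $s\ge0$, the map $u_0\mapsto u$ is Lipschitz continuous from each bounded
subset of $H^s$ into $(C\cap L^\infty)(\R;H^s)\cap L^6(\R\times\R)$.
\end{thm}

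In all the other cases of \cite{Hi} we only need smallness of
$\|u_0\|_{\dot B^{s_c}_{2,\infty}}=\sup_NN^{s_c}\|P_Nu_0\|_{L^2}$. The spaces $\dot Z^s$, $Z^s$ and
the norm $\dot Z^s_\infty$ are given in Definition \ref{defZ}.

\begin{thm}\label{main2}
Let $d\ge1$, $m\ge3$ and $(d,m)\ne(1,3)$.\\
{\rm (i)} There is $r=r(d,m)>0$ with the following property. If $u_0\in\dot H^{s_c}$ and
$\|u_0\|_{\dot B^{s_c}_{2,\infty}}\le r$, then \eqref{eq} has exactly one solution
$u\in\dot Z^{s_c}$ on $[0,\infty)$ with $\|u\|_{\dot Z^{s_c}_\infty}\le2r$. The map
$u_0\mapsto u\in\dot Z^{s_c}$ is Lipschitz continuous on each $\dot H^{s_c}$ bounded set of such
data. The same holds on $(-\infty,0]$.\\
{\rm (ii)} For $s\ge s_c$ one may replace $\dot H^{s_c}$ and $\dot Z^{s_c}$ by $H^s$ and $Z^s$,
with $r=r(d,m,s)$.
\end{thm}

\begin{rem}
The number $r$ does not depend on the Sobolev norm of $u_0$, which can be arbitrarily large.
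We do not treat general large data when $s_c>0$.
\end{rem}

\begin{cor}\label{scat}
Let $u$ be a solution given by Theorem \ref{main1} or \ref{main2}, and let $H$ be the Sobolev
space of its datum. There are $u_\pm\in H$ such that $\|u(t)-e^{it\Delta}u_\pm\|_H\to0$ as
$t\to\pm\infty$. If $(d,m)=(1,3)$, the maps $u_0\mapsto u_\pm$ are bijections of $L^2(\R)$.
\end{cor}

We describe the tools and their origin. Theorem \ref{main2} comes from an off-diagonal gain in the
$U^2$, $V^2$ estimates of \cite{Hi}; smallness in $\dot B^{s_c}_{2,\infty}$ was used for power
nonlinearities by Planchon (\cite{Pl}). Theorem \ref{main1} follows the concentration compactness
scheme of Kenig and Merle (\cite{KM}), in the $L^2$ critical form of \cite{KTV}. Three facts about
\eqref{eq} make this possible.
\begin{itemize}
\item One normal form transformation in the sense of Shatah (\cite{Sh}) replaces the nonlinearity
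by a quintic operator of order zero. For rapidly modulated data it tends to the defocusing quintic
nonlinearity, so that \cite{Do16} applies. The analogue for KdV is in \cite{Ta}, \cite{KKSV}.
\item The mass and Hamiltonian densities obey an interaction Morawetz inequality with a good sign
(Lemma \ref{mor}). It plays the role that Tao's formula plays in \cite{Do17}. To choose its length
scale we use a version of Dodson's smoothing algorithm (\cite{Do15}).
\item Minimal non-scattering solutions satisfy a long-time estimate of the kind introduced by
Dodson (see \cite{Do16}), here with a large polynomial gain (Proposition \ref{long}). The proof uses
a bilinear virial identity in the spirit of Planchon and Vega (\cite{PV}). J. Wang (\cite{WaJ})
recently applied such identities on intervals of arbitrary length to the cubic equation on $\R^2$.
\end{itemize}

\noindent{\bf Notation.}
We write $\|\cdot\|_p$ for the norm of $L^p_x$ and $(\cdot,\cdot)$ for the inner product of
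$L^2_x$. The mass of $f$ is $\|f\|_2^2$. The spectrum of a function is the support of its spatial
Fourier transform. Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$. For $\lambda>0$, $P_{\le\lambda}$ has the symbol $\chi(|\xi|/\lambda)$ and
$P_{>\lambda}=1-P_{\le\lambda}$. For $N\in2^\Z$ we put $P_N=P_{\le N}-P_{\le N/2}$. The operator
$Q_{<L}$ has the space-time symbol $\chi(2(\tau+|\xi|^2)/L)$, and $Q_{\ge L}=1-Q_{<L}$. We set
\[
\II_{t_0}(u_1,\dots,u_m)(t)=\int_{t_0}^te^{i(t-t')\Delta}\p_k(\overline u_1\cdots\overline u_m)(t')\,dt',
\qquad \II_{t_0}[u]=\II_{t_0}(u,\dots,u).
\]
When $(d,m)=(1,3)$ we replace $u$ by $e^{i\pi/8}u$ and work with the equivalent equation
\begin{equation}\label{cub}
\LL u=\p_x(\overline u^3),\qquad \LL:=\p_t-i\p_x^2 .
\end{equation}
It is invariant under dilations, translations and the time reversal $u\mapsto\overline u(-t,-x)$.

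Section 2 collects the function spaces and the results we quote, and Section 3 contains the
multilinear estimates. Sections 4--6 deal with \eqref{cub}: we construct minimal non-scattering
solutions, prove the long-time estimate, and show that such solutions cannot exist. The theorems
and the corollary are deduced in Section 7.

\section{Function spaces and their properties}

\begin{defn}
A $U^2$ atom is a step function $\sum_j\ee_{[t_j,t_{j+1})}\varphi_j$ with finitely many steps,
$t_j\in(-\infty,\infty]$, and $\sum\|\varphi_j\|_2^2=1$; $U^2$ is the corresponding atomic space.
The space $V^2$ consists of the right continuous $v:\R\to L^2$ which tend to $0$ at $-\infty$ and
have finite norm $\sup(\sum_j\|v(t_{j+1})-v(t_j)\|_2^2)^{1/2}$, the supremum being over finite
increasing sequences. We put $U^2_\Delta=e^{it\Delta}U^2$ and $V^2_\Delta=e^{it\Delta}V^2$.
\end{defn}

\begin{prop}[\cite{HHK}; see also {\cite[Section 2]{Hi}}]\label{UV}
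{\rm (i)} $U^2_\Delta\hookrightarrow V^2_\Delta\hookrightarrow L^p_tL^q_x$ if $2<p\le\infty$ and
$2/p+d/q=d/2$. Multiplication by $\ee_{[a,b)}$ is uniformly bounded on $U^2_\Delta$ and
$V^2_\Delta$.\\
{\rm (ii)} $Q_{<L}$ and $Q_{\ge L}$ are uniformly bounded on $V^2_\Delta$, and
$\|Q_{\ge L}u\|_{L^2_{tx}}\lesssim L^{-1/2}\|u\|_{V^2_\Delta}$.\\
{\rm (iii)} If $f\in L^1([0,T];L^2)$, then
\[
\Big\|\ee_{[0,T)}\int_0^te^{i(t-t')\Delta}f(t')\,dt'\Big\|_{U^2_\Delta}
\lesssim\sup_{\|v\|_{V^2_\Delta}\le1}\Big|\int_0^T(f,v)\,dt\Big|.
\]
\end{prop}

\begin{prop}[{\cite[Corollary 3.2]{Hi}}]\label{Hiprop}
Let $n\ge2$, $n+d\ge4$, $0<\delta<\frac1{2(n-1)}$ and $N_1\gg N_2\ge\dots\ge N_n$. Then
\[
\Big\|\prod_{j=1}^nP_{N_j}u_j\Big\|_{L^2_{tx}}\lesssim\|P_{N_1}u_1\|_{V^2_\Delta}
\prod_{j=2}^n\Big(\frac{N_j}{N_1}\Big)^\delta N_j^{\frac d2-\frac1{n-1}}\|P_{N_j}u_j\|_{V^2_\Delta}.
\]
\end{prop}

\begin{defn}\label{defZ}
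For $q\in\{2,\infty\}$ let
\[
\|u\|_{\dot Z^s_q}=\Big\|N^s\sup_{0<T<\infty}\|\ee_{[0,T)}P_Nu\|_{U^2_\Delta}\Big\|_{\ell^q(N\in2^\Z)}.
\]
The space $\dot Z^s$ consists of the $u\in C([0,\infty);\dot H^s)$ with finite norm
$\|u\|_{\dot Z^s_2}$, and $Z^s$ of the $u\in C([0,\infty);H^s)$ with finite norm
$\|u\|_{\dot Z^0_2}+\|u\|_{\dot Z^s_2}$.
\end{defn}

In the rest of this section $d=1$.

\begin{defn}
Let $I$ be a closed interval, possibly unbounded. The Banach space $X(I)$ consists of the bounded,
weakly continuous $u:I\to L^2$ such that $u\in L^6(I\times\R)$ and $\LL u=\p_xF_u$ for some
(necessarily unique) $F_u\in L^2(I\times\R)$. We put
\[
\|u\|_{S}=\sup_{t\in I}\|u(t)\|_2+\|u\|_{L^6_{tx}},\quad
\|u\|_{X}=\|u\|_S+\|F_u\|_{L^2_{tx}},\quad
\|u\|_Y=\|u\|_{L^6_{tx}}+\|F_u\|_{L^2_{tx}}.
\]
A solution of \eqref{cub} is a function which lies in $X$ on each compact subinterval of its
domain and satisfies $F_u=\overline u^3$. Finally, for $f\in L^2$ and $\lambda\ge0$, let
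\[
\|f\|_{(\lambda)}=\sup_{\mu>\lambda}\mu^{-1/4}\|P_{\le\mu}f\|_4 .
\]
\end{defn}

\begin{lemm}\label{weaknorm}
{\rm (i)} $\|f\|_{(0)}\lesssim\|f\|_2$. Uniformly for $f$ in a compact subset of $L^2$, we have
$\mu^{-1/4}\|P_{\le\mu}f\|_4\to0$ as $\mu\to0$ or $\mu\to\infty$, and
\[
\lim_{|t|\to\infty}\|e^{it\Delta}f\|_{(0)}=0,\qquad
\lim_{|\xi|\to\infty}\sup_t\|e^{i\xi x}e^{it\Delta}f\|_{(0)}=0 .
\]
{\rm (ii)} If $u\in X(I)$ and $\lambda=|I|^{-1/2}$, then
$\sup_{t\in I}\|u(t)\|_{(\lambda)}\lesssim\|u\|_X^{1/4}\|u\|_Y^{3/4}$.
\end{lemm}
\begin{proof}
The bound in (i) is Bernstein's inequality. It reduces the limits to the case
$\widehat f\in C_0^\infty(\R\setminus\{0\})$, where they follow from the support condition and the
decay of $\|e^{it\Delta}f\|_4$. For (ii), let $\mu>\lambda$ and take $I'\subset I$ of length
$\mu^{-2}$ containing $t$. Since $\|\p_tP_{\le\mu}u\|_6\lesssim\mu^2\|u\|_6+\mu^{4/3}\|F_u\|_2$,
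\[
\|P_{\le\mu}u(t)\|_6\lesssim\mu^{1/3}\|u\|_{L^6_{tx}}+\int_{I'}\|\p_tP_{\le\mu}u\|_6\,dt
\lesssim\mu^{1/3}\|u\|_Y .
\]
Now use $\|g\|_4\le\|g\|_2^{1/4}\|g\|_6^{3/4}$.
\end{proof}

\begin{prop}[Strichartz estimate and local compactness]\label{stri}
For $t_0\in I$,
\[
\|z\|_{S(I)}\lesssim\|z(t_0)\|_2+\|\LL z\|_{L^1_tL^2_x+L^{6/5}_{tx}}.
\]
If the right-hand side is bounded along a sequence $z_n$ for every compact $I$, then $\{z_n\}$ is
precompact in $L^2_{\rm loc}(\R^2)$.
\end{prop}

The second statement is also standard. By the local smoothing estimate and the Christ--Kiselev
lemma (\cite{CK}), $z_n$ is locally bounded in $L^2_tH^{1/2}_x$. Since $\p_tz_n$ is locally bounded
in $L^1_tH^{-2}_x$, the Aubin--Lions--Simon lemma applies.

\begin{prop}[Inverse Strichartz estimate; \cite{CKe}, \cite{BV}, {\cite[Section 4.4]{KV}}]\label{inv}
Let $f_n$ be bounded in $L^2(\R)$ with $\liminf\|e^{it\Delta}f_n\|_{L^6(\R^2)}>0$. After passing to
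a subsequence and applying an $L^2$ preserving dilation and a translation to each $f_n$, we have
$f_n=e^{i\tau_n\Delta}(e^{i\xi_nx}\psi_n)$, where $\tau_n,\xi_n\in\R$ and $\psi_n$ converges weakly
in $L^2$ to some $\psi\neq0$.
\end{prop}

\begin{thm}[Dodson \cite{Do16}]\label{dodson}
Let $\psi\in L^2(\R)$ and $\tau\in[-\infty,\infty]$. The defocusing equation
\begin{equation}\label{nls}
\LL U=-\tfrac{3i}4|U|^4U
\end{equation}
has a solution $U\in C(\R;L^2)\cap L^6(\R^2)$ with $e^{-it\Delta}U(t)\to\psi$ as $t\to\tau$.
Moreover $e^{-it\Delta}U(t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{thm}

For $\tau=\pm\infty$ one first solves near $\tau$ by the usual contraction and then applies
\cite{Do16}.

\section{Multilinear estimates}

\subsection{The case $s_c>0$}
In this subsection $m\ge3$ and $(d,m)\neq(1,3)$.

\begin{lemm}\label{dyadic}
There is $\delta>0$ such that, for $N_0\ge\dots\ge N_m$ and $0<T<\infty$,
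\[
\Big|\int_0^T\!\!\int_{\R^d}\prod_{j=0}^mP_{N_j}u_j\,dxdt\Big|\lesssim
N_0^{-1-2s_c}\Big(\frac{N_m}{N_0}\Big)^\delta\prod_{j=0}^mN_j^{s_c}\|P_{N_j}u_j\|_{V^2_\Delta}.
\]
\end{lemm}
\begin{proof}
We may assume that $N_1\sim N_0=1$ and that the norms on the right equal $1$. Put
$\Pi=\prod_{j\ge2}N_j^{s_c}$. As in \cite{Hi}, split each $\ee_{[0,T)}P_{N_j}u_j$ by
$Q_{<L}+Q_{\ge L}$ with a small constant $L$. If $\sum\tau_j=0$, then
$\sum(\tau_j+|\xi_j|^2)\gtrsim1$, so the term containing only $Q_{<L}$ vanishes. It remains to bound
$J=|\iint\prod v_j|$, where $v_j$ has frequency $N_j$, $\|v_j\|_{V^2_\Delta}\lesssim1$, and
$\|v_i\|_{L^2_{tx}}\lesssim1$ for some $i$.

Let $\delta_1=\frac12\min(s_c,\frac1{m(m-1)})$. Put $\ell_0=\ell_1=\frac d2$,
$\ell_2=\frac1{m-1}+\delta_1$, $\ell_m=\frac1{m-1}-\delta_1$, and $\ell_j=\frac1{m-1}$ otherwise.
Then $\frac1m\le\ell_j\le\frac d2$ and $\sum\ell_j=d+1$. We place $v_i$ in $L^2_tL^{d/\ell_i}_x$ and
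every other $v_j$ in $L^{2m}_tL^{q_j}_x$, where $d/q_j=\ell_j-1/m$. By Proposition \ref{UV} (i) and
Bernstein's inequality these norms are $O(N_j^{d/2-\ell_j})$. H\"older's inequality gives
\begin{equation}\label{dyA}
J\lesssim(N_m/N_2)^{\delta_1}\Pi .
\end{equation}
This is enough if $N_2\sim1$. Let $N_2\ll1$. Choose $a\in\{0,1\}$ and $l\ge2$ with $i\in\{a,l\}$.
Bernstein's inequality gives $\|v_av_l\|_{L^2_{tx}}\lesssim N_l^{d/2}$. Since $m-1+d\ge4$,
Proposition \ref{Hiprop} applies to the other $m-1$ factors. Hence, for some $\delta_2>0$,
\begin{equation}\label{dyB}
J\lesssim N_l^{d/2}\prod_{j\ge2,\ j\ne l}N_j^{\frac d2-\frac1{m-2}+\delta_2}
\le N_2^{\delta_2}(N_2/N_m)\Pi .
\end{equation}
A geometric mean of \eqref{dyA} and \eqref{dyB}, with a small weight on \eqref{dyB}, gives
$J\lesssim N_m^\delta\Pi$.
\end{proof}

\begin{prop}\label{tame}
For $s\ge0$, $q\in\{2,\infty\}$ and $u_1,\dots,u_m\in\dot Z^{s_c}$,
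\[
\|\II_0(u_1,\dots,u_m)\|_{\dot Z^s_q}\lesssim
\sum_{i=1}^m\|u_i\|_{\dot Z^s_q}\prod_{j\ne i}\|u_j\|_{\dot Z^{s_c}_\infty}.
\]
\end{prop}
\begin{proof}
The Littlewood--Paley series of $u_j$ converges in $L^{2m}_tL_x^{m(m-1)d}$, so we may expand the
product. Consider the terms in which $u_i$ has the largest frequency $N'$. We use
Proposition \ref{UV} (iii) and Lemma \ref{dyadic}, and sum over the other $m-1$ frequencies by means
of the factor with exponent $\delta$. The contribution to
$N^s\|\ee_{[0,T)}P_N\II_0\|_{U^2_\Delta}$ is at most a constant times
\[
\sum_{N'\gtrsim N}(N/N')^{1+s+s_c}(N')^s\|\ee_{[0,T)}P_{N'}u_i\|_{U^2_\Delta}
\prod_{j\ne i}\|u_j\|_{\dot Z^{s_c}_\infty}.
\]
Take the supremum in $T$ and apply Young's inequality.
\end{proof}

\subsection{The case $d=1$, $m=3$}
From here to the end of Section 6 we consider \eqref{cub}. Write $\xi=\xi_1+\xi_2+\xi_3$ and
$\Omega=\xi^2+\xi_1^2+\xi_2^2+\xi_3^2$. For $\lambda>0$ let $B_\lambda$ and $R_\lambda$ be the
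symmetric trilinear Fourier multipliers with the symbols
\[
\frac\xi\Omega\big(1-\chi(\sqrt\Omega/\lambda)\big)\qquad\text{and}\qquad
i\xi\,\chi(\sqrt\Omega/\lambda).
\]
Let $B_0$ have the symbol $\xi/\Omega$, and let $R_0=0$. We put
$T_\lambda(f_1,f_2,f_3)=B_\lambda(f_1,f_2,\p_xf_3)$ and
\[
B_\lambda[u]=B_\lambda(\overline u,\overline u,\overline u),\quad
R_\lambda[u]=R_\lambda(\overline u,\overline u,\overline u),\quad
T_\lambda[u]=T_\lambda(\overline u,\overline u,u^3).
\]
Since $1-\chi(\sqrt\Omega/\lambda)=\int_\lambda^\infty\p_\mu\chi(\sqrt\Omega/\mu)\,d\mu$, there is
$K\in\mathcal S(\R^3)$, with $\widehat K$ supported in $\{1\le\Omega\le4\}$, such that
\begin{equation}\label{rep}
B_\lambda(f_1,f_2,f_3)(x)=\int_\lambda^\infty\int_{\R^3}K(y)\prod_{j=1}^3f_j(x-y_j/\mu)\,dy\,
\frac{d\mu}{\mu^2}.
\end{equation}
Thus, away from $y=0$, the kernels of $B_\lambda$ and $T_\lambda$ are respectively
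\begin{equation}\label{kernel}
O_A\big(|y|^{-2}(1+\lambda|y|)^{-A}\big)\quad\text{and}\quad
O_A\big(|y|^{-3}(1+\lambda|y|)^{-A}\big)\qquad\text{for every }A>0 .
\end{equation}

\begin{lemm}\label{ops}
The following estimates hold uniformly in $\lambda\ge0$:
\begin{align}
&\|T_\lambda(f_1,f_2,f_3)\|_p\lesssim\textstyle\prod\|f_j\|_{p_j}
\qquad(1<p,p_j<\infty,\ \frac1p=\sum\frac1{p_j}),\label{CM}\\
&\lambda\|B_\lambda(f_1,f_2,f_3)\|_2\lesssim\textstyle\prod\|f_j\|_6,\qquad
\|R_\lambda(f_1,f_2,f_3)\|_2\lesssim\lambda\prod\|f_j\|_6,\label{crude}\\
&\Big|\int f_0B_\lambda(f_1,f_2,f_3)\,dx\Big|\lesssim\|f_i\|_{(\lambda)}
\textstyle\prod_{j\ne i}\|f_j\|_2\qquad(0\le i\le3),\label{B2}\\
&\|B_\lambda(\cdot,f_2,f_3)\|_{L^6\to L^6}\lesssim
\|B_\lambda(\cdot,f_2,f_3)\|_{L^2\to L^2}^{1/6}(\|f_2\|_2\|f_3\|_2)^{5/6}.\label{B6}
\end{align}
Moreover, if $f\in L^2$ and $g_n\rightharpoonup0$ in $L^2$, then
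$\|B_0(\cdot,f,g_n)\|_{L^2\to L^2}\to0$.
\end{lemm}
\begin{proof}
The derivatives of order $n$ of the symbol of $T_\lambda$ are $O(\Omega^{-n/2})$, so \eqref{CM} is
the Coifman--Meyer theorem (see \cite{GT}). The first bound in \eqref{crude} follows from
\eqref{rep}. The second holds because the kernel of $R_\lambda$ has $L^1$ norm $O(\lambda)$. By
\eqref{rep}, the left-hand side of \eqref{B2} is at most
\[
C\int_\lambda^\infty\prod_{j=0}^3\big(\mu^{-1/4}\|P_{\le2\mu}f_j\|_4\big)\frac{d\mu}\mu .
\]
The embedding $\dot H^{1/4}\subset L^4$ gives
$\int_0^\infty\mu^{-1/2}\|P_{\le2\mu}f\|_4^2\,d\mu/\mu\lesssim\|f\|_2^2$. We use this for two indices
other than $i$ and take the supremum in the other two factors. This proves \eqref{B2}.

Next, $|y|^{-2}\le\prod|y_j|^{\alpha_j-1}$ with $\alpha_1=\frac1{20}$ and
$\alpha_2=\alpha_3=\frac{19}{40}$. By \eqref{kernel} and the Hardy--Littlewood--Sobolev inequality,
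$\|B_\lambda(f_1,f_2,f_3)\|_{10}\lesssim\|f_1\|_{10}\|f_2\|_2\|f_3\|_2$. Interpolation gives
\eqref{B6}.

For the last claim, the proof of \eqref{B2} and Lemma \ref{weaknorm} (i) show that the range
$\mu\notin[1/A,A]$ in \eqref{rep} contributes $o(1)$ as $A\to\infty$, uniformly in $n$. In the range
$[1/A,A]$ we may replace $f$ and $g_n$ by $P_{\le2A}f$ and $P_{\le2A}g_n$. The first function tends
to zero at infinity. The second is uniformly bounded and tends to zero locally uniformly. So the
product of any two fixed translates of them tends to zero in $L^\infty$, and dominated convergence
applies.
\end{proof}

\begin{lemm}[Normal form]\label{NF}
Let $u_j\in X(I)$, $t,t_0\in I$, $\lambda\ge0$ and
$B=B_\lambda(\overline u_1,\overline u_2,\overline u_3)$. Then
\begin{equation}\label{nf1}
\begin{split}
\II_{t_0}(u_1,u_2,u_3)(t)={}&B(t)-e^{i(t-t_0)\Delta}B(t_0)\\
&+\int_{t_0}^te^{i(t-t')\Delta}\Big(R_\lambda(\overline u_1,\overline u_2,\overline u_3)
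-\sum_{\rm cyclic}T_\lambda(\overline u_1,\overline u_2,\overline{F_{u_3}})\Big)dt'.
\end{split}
\end{equation}
In particular, a solution of \eqref{cub} satisfies
\begin{equation}\label{nf2}
\LL(u-B_\lambda[u])=R_\lambda[u]-3T_\lambda[u].
\end{equation}
\end{lemm}
\begin{proof}
For $0<\lambda<\lambda'$ the symbol of $B_\lambda-B_{\lambda'}$ lies in $C_0^\infty$. Since
$\p_t\overline u_j=-i\p_x^2\overline u_j+\p_x\overline{F_{u_j}}$, the product rule gives
$\LL(B_\lambda-B_{\lambda'})=R_{\lambda'}-R_\lambda+\sum(T_\lambda-T_{\lambda'})$, with the
arguments of \eqref{nf1}. So the right-hand side of \eqref{nf1} does not depend on $\lambda>0$. By
Lemma \ref{ops} and density, $B_\lambda$ and $T_\lambda$ converge strongly to $0$ as
$\lambda\to\infty$, and to $B_0$ and $T_0$ as $\lambda\to0$. In these limits
$R_\lambda(\overline u_1,\overline u_2,\overline u_3)$ converges in $L^2_tH^{-1}_x$ to
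$\p_x(\overline u_1\overline u_2\overline u_3)$ and to $0$ respectively.
\end{proof}

\begin{prop}\label{tri}
Uniformly in $I$ and $t_0\in I$,
\[
\|\II_{t_0}(u_1,u_2,u_3)\|_X\lesssim\|u_1\|_X\|u_2\|_X\|u_3\|_X^{7/8}\|u_3\|_Y^{1/8}.
\]
\end{prop}
\begin{proof}
The norm $\|u_1u_2u_3\|_{L^2_{tx}}$ is estimated by H\"older's inequality. For the $S$ norm use
\eqref{nf1} with $\lambda=|I|^{-1/2}$, and Proposition \ref{stri}. By \eqref{crude} and \eqref{CM},
the integrand is $O(\prod\|u_j\|_Y)$ in $L^1_tL^2_x+L^{6/5}_{tx}$. The norm $\|B\|_S$ is estimated
by \eqref{B2}, \eqref{B6} and Lemma \ref{weaknorm} (ii).
\end{proof}

For a real sequence $\xi_n$ we define the Galilean transformations
\[
(\Gamma_nU)(t,x)=e^{i(\xi_nx-\xi_n^2t)}U(t,x-2\xi_nt).
\]
They commute with $\LL$, but they are not symmetries of \eqref{cub}.

\begin{lemm}\label{dec}
{\rm (i)} If $U\in L^6(\R^2)$ and $|\xi_n|\to\infty$, then
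$\Gamma_n^{-1}T_0[\Gamma_nU]\to\frac i4|U|^4U$ in $L^{6/5}(\R^2)$.\\
{\rm (ii)} Let $f_j^n$ be bounded in $L^{p_j}(\R^2)$, where $(p_0,p_1,p_2,p_3)=(6,6,6,2)$. Suppose
that for two indices $a\ne b$ the function $|f_a^n(t,x+2\xi_nt)|$ does not depend on $n$, and
$f_b^n(t,x+2\xi_nt)\to0$ locally in measure. Then
$\iint f_0^nT_0(f_1^n,f_2^n,f_3^n)\,dxdt\to0$.
\end{lemm}
\begin{proof}
(i) By \eqref{CM} we may assume that $U$ has bounded spectrum. The symbol
$\mathfrak t=i\xi\xi_3/\Omega$ of $T_0$ is even and homogeneous of degree zero. So
$\Gamma_n^{-1}T_0[\Gamma_nU]$ is the multiplier with the symbol
$\eta\mapsto\mathfrak t((-1,-1,3)+\eta/\xi_n)$ applied to $(\overline U,\overline U,U^3)$. This
symbol converges in $C^\infty_{\rm loc}(\R^3)$ to $\mathfrak t(-1,-1,3)=i/4$.

(ii) Since $T_0$ commutes with translations, we may take $\xi_n=0$. By \eqref{CM} we may assume that
$|f_a^n|\le A\ee_{[-A,A]^2}$ for some $A$, and we may restrict all functions to $|t|\le A$. Let
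$A'>2A$. The part of $f_b^n$ in $|x|\le A'$ tends to zero in $L^q(\R^2)$ for $q<p_b$. Its
contribution tends to zero by \eqref{CM}, with $p_b$ slightly lowered and $p_a$ slightly raised. For
the part in $|x|>A'$ only the region $|y|\gtrsim A'$ of the kernel matters. There it is
$O((A')^{-1/4}\prod|y_j|^{-11/12})$ by \eqref{kernel}. We apply the Hardy--Littlewood--Sobolev
inequality with $f^n_a\in L^{p_a}_tL^{q}_x$, $1/q=1/p_a+1/4$. This part contributes
$O_A((A')^{-1/4})$, uniformly in $n$.
\end{proof}

\section{Minimal non-scattering solutions}

\begin{prop}[Stability]\label{stab}
For every $A>0$ there are $\eps_0,C>0$ with the following property. If $t_0\in I$,
$\varphi\in L^2$, $\|\tilde u\|_{X(I)}\le A$, and
\[
e:=\tilde u-e^{i(t-t_0)\Delta}\varphi-\II_{t_0}[\tilde u]
\]
satisfies $\|e\|_X\le\eps_0$, then \eqref{cub} has a solution $u\in X(I)$ with $u(t_0)=\varphi$ and
$\|u-\tilde u\|_X\le C\|e\|_X$.
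\end{prop}
\begin{proof}
Divide $I$, with $t_0$ as a division point, into $O_{A,\eta}(1)$ intervals on which
$\|\tilde u\|_Y\le\eta$. Take one of them and let $t'$ be its endpoint nearest to $t_0$. The equation
for $w=u-\tilde u$ is
\[
w=e^{i(t-t')\Delta}(w(t')+e(t'))-e+\II_{t'}[\tilde u+w]-\II_{t'}[\tilde u].
\]
By Proposition \ref{tri}, the right-hand side has Lipschitz constant $C_A\eta^{1/8}\le\frac12$ on
the ball $\|w\|_X\le\eta$, if $\eta=\eta(A)$ is small. So if $\|w(t')\|_2+\|e\|_X$ is small, there is
a fixed point, and $\|w\|_X\lesssim\|w(t')\|_2+\|e\|_X$. We iterate over the intervals.
\end{proof}

\begin{cor}\label{local}
{\rm (i)} If $\|\varphi\|_2\le A$ and $\eta=\|e^{i(t-t_0)\Delta}\varphi\|_{L^6(I\times\R)}$ is small
in terms of $A$, then there is a solution on $I$ with $u(t_0)=\varphi$ and
$\|u-e^{i(t-t_0)\Delta}\varphi\|_X\lesssim_A\eta^{1/8}$.\\
{\rm (ii)} Each datum generates a unique maximal solution, defined on an open interval $(t_-,t_+)$.
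If $\|u\|_{X(I)}\le A$, then all data within a distance $c(A)$ of $u(t_0)$ generate solutions $u'$
on $I$, and $\|u-u'\|_X\lesssim_A\|u(t_0)-u'(t_0)\|_2$.\\
{\rm (iii)} Solutions conserve the mass and are continuous in $L^2$.\\
{\rm (iv)} If $u\in L^6([t_0,t_+)\times\R)$, then $t_+=\infty$ and $e^{-it\Delta}u(t)$ converges in
$L^2$ as $t\to\infty$. The same holds at $t_-$.
\end{cor}
\begin{proof}
For (i) take $\tilde u=e^{i(t-t_0)\Delta}\varphi$. Uniqueness follows from Proposition \ref{tri} on
short intervals, and the rest of (ii) from Proposition \ref{stab} with $\tilde u=u$. If
$u(t_0)\in H^1$, then (ii) applied to the translates of $u$ shows that $u\in L^\infty_{\rm loc}H^1$.
Hence $\p_tu\in L^\infty_{\rm loc}H^{-1}$ and
$\frac d{dt}\|u\|_2^2=2\re\int\overline u\,\p_x(\overline u^3)\,dx=0$. The general case follows by
approximation. A weakly continuous function with constant norm is continuous. In (iv),
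Proposition \ref{tri} shows that $e^{-it\Delta}u(t)$ is Cauchy as $t\to t_+$. If $t_+$ were finite,
(i) would extend the solution.
\end{proof}

Let $L(M)$ be the supremum of $\|u\|_{L^6(I\times\R)}$ over all compact intervals $I$ and all
solutions on $I$ with mass at most $M$. Put
\[
M_c=\sup\{M:\ L(M)<\infty\}.
\]
By Corollary \ref{local}, $M_c>0$, and for $M<M_c$ the solutions with mass at most $M$ are global
and uniformly bounded in $X(\R)$.

\begin{lemm}\label{wave}
If $\|\psi\|_2^2<M_c$ and $\tau\in[-\infty,\infty]$, then \eqref{cub} has exactly one solution
$U\in X(\R)$ with $e^{-it\Delta}U(t)\to\psi$ as $t\to\tau$.
\end{lemm}
\begin{proof}
It is enough to treat $\tau=\infty$. Let $U^{a}$ be the solution with $U^a(a)=e^{ia\Delta}\psi$. By
Corollary \ref{local} (i), $\sup_{t\ge a}\|U^a(t)-e^{it\Delta}\psi\|_2\to0$ as $a\to\infty$. By
Corollary \ref{local} (ii) at large initial times, $U^a$ converges in $X(\R)$, and the limit is the
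only solution with the required property.
\end{proof}

From now until the end of Section 6 we assume that $M_c<\infty$.

\begin{prop}\label{PS}
Let $u_n$ be solutions on $[a_n,b_n]\ni0$ with $\limsup\|u_n(0)\|_2^2\le M_c$. Suppose that their
$L^6$ norms on $[a_n,0]$ and on $[0,b_n]$ both tend to infinity. Then, after dilations and
translations, a subsequence of $u_n(0)$ converges in $L^2$ to a function of mass $M_c$.
\end{prop}
\begin{proof}
By Corollary \ref{local} (i), Proposition \ref{inv} applies to $u_n(0)$. We translate time so that
the original initial time becomes $\tau_n$. Thus
\[
u_n(\tau_n)=e^{i\tau_n\Delta}(e^{i\xi_nx}\psi_n),\qquad\psi_n\rightharpoonup\psi\ne0 .
\]
We may assume that $\tau_n\to\tau\in[-\infty,\infty]$, and that either $\xi_n\equiv0$ or
$|\xi_n|\to\infty$.

Suppose that $\xi_n\equiv0$ and $\|\psi\|_2^2=M_c$. Then $\psi_n\to\psi$ strongly. If
$\tau=\pm\infty$, Corollary \ref{local} (i) bounds the $L^6$ norm of $u_n$ on one side of $\tau_n$,
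which is excluded. So $\tau$ is finite, and the conclusion holds.

In the remaining cases we show that $u_n$ is bounded in $X(\R)$, which is a contradiction. Let $U$
be given by Lemma \ref{wave} if $\xi_n\equiv0$, and by Theorem \ref{dodson} if $|\xi_n|\to\infty$.
Put $U_n=\Gamma_nU$. Let $w_n$ solve \eqref{cub} with
$w_n(\tau_n)=e^{i\tau_n\Delta}(e^{i\xi_nx}(\psi_n-\psi))$. Its mass is at most
$M_c-\|\psi\|_2^2+o(1)$, so $w_n$ is bounded in $X(\R)$ for large $n$. Put $W_n=\Gamma_n^{-1}w_n$.

\smallskip
{\it Step 1. Along a subsequence, $W_n\to0$ in $L^2_{\rm loc}(\R^2)$. If $\xi_n\equiv0$, then also
$w_n(t)\rightharpoonup0$ locally uniformly in $t$.}

For fixed $\lambda>0$, the sequence $\Gamma_n^{-1}(w_n-B_\lambda[w_n])$ is precompact in
$L^2_{\rm loc}$ by \eqref{nf2}, Lemma \ref{ops} and Proposition \ref{stri}. By \eqref{crude},
$\|B_\lambda[w_n]\|_{L^2_{tx}}\lesssim1/\lambda$. So we may assume that $W_n\to W$ in
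$L^2_{\rm loc}$ and $W_n(t)\rightharpoonup W(t)$ for almost every $t$, with
$W\in L^\infty_tL^2_x\cap L^6_{tx}$. Let $Z=e^{it\Delta}\varphi$ with $\varphi\in L^2$. By
\eqref{nf1} with $\lambda=0$,
\begin{equation}\label{test}
(W_n(t),Z(t))=(\psi_n-\psi,\varphi)+\Big[(B_0[w_n],\Gamma_nZ)\Big]_{\tau_n}^t
-3\int_{\tau_n}^t(T_0[w_n],\Gamma_nZ)\,dt' .
\end{equation}
By \eqref{B2}, $|(B_0[w_n],\Gamma_nZ)|\lesssim\|\Gamma_nZ\|_{(0)}$ at each time.

Let $\xi_n\equiv0$. Since $\p_tw_n$ is bounded in $L^2_{\rm loc}H^{-2}$, the weak convergence
$w_n(t)\rightharpoonup W(t)$ is locally uniform in $t$. Since $w_n^3\to W^3$ in $L^1_{\rm loc}$, $W$
is a solution in $X(\R)$. If $\tau$ is finite, then $W(\tau)=0$. If $\tau=\pm\infty$, then
\eqref{test} and Lemma \ref{weaknorm} (i) give
\[
|(W(t),Z(t))|\lesssim\|Z(t)\|_{(0)}+\Big|\int_t^\tau\|Z\|_6^6\,dt'\Big|^{1/6}\to0\qquad(t\to\tau).
\]
So the strong limit of $e^{-it\Delta}W(t)$ at $\tau$ is zero. In both cases $W=0$ by conservation of
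mass.

Let $|\xi_n|\to\infty$. The boundary terms in \eqref{test} tend to zero by
Lemma \ref{weaknorm} (i). By Lemma \ref{dec} (ii) with $a=0$, we may replace $w_n$ by $\Gamma_nW$ in
the integral, one argument at a time. Then Lemma \ref{dec} (i) gives
$W(t)=-\frac{3i}4\int_\tau^te^{i(t-t')\Delta}|W|^4W\,dt'$. Hence
$\|W\|_{L^6(I\times\R)}\lesssim\|W\|^5_{L^6(I\times\R)}$ for every interval $I$ with an endpoint at
$\tau$. By continuity in the other endpoint, $W=0$.

\smallskip
{\it Step 2. There are $v_n\in X(\R)$ with
$\|v_n-U_n\|_S+\|F_{v_n}-\overline{U_n}^3\|_{L^2_{tx}}\to0$.}

If $\xi_n\equiv0$, take $v_n=U$. Otherwise approximate $-\frac{3i}4|U|^4U$ in $L^{6/5}_{tx}$ by $G$,
and $\overline U^3$ in $L^2_{tx}$ by $H$, where the spatial Fourier transforms of $G$ and $H$ lie in
$C_0^\infty(\R^2)$. Let $\LL U'=G$ and $U'(0)=U(0)$, so that $U'$ is close to $U$ in $S$. Put
\[
H_n=e^{-3i(\xi_nx-\xi_n^2t)}H(t,x-2\xi_nt),\qquad v_n=\Gamma_nU'-\frac1{4\xi_n}H_n .
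\]
In $L^2_{tx}$ we have $\LL H_n=12i\xi_n^2H_n+O(|\xi_n|)$ and $\p_xH_n=-3i\xi_nH_n+O(1)$. So
$\LL v_n-\p_xH_n$ is bounded in $L^2_{tx}$, and its spectrum lies in $\{|\xi|\ge|\xi_n|/2\}$ for
large $n$. Therefore $F_{v_n}=H_n+O(1/|\xi_n|)$. A diagonal argument completes the step.

\smallskip
{\it Step 3. The function $\tilde u_n=v_n+w_n$ is an approximate solution.}

Define
\[
\NN_n(y)=B_0[y](t)-e^{i(t-\tau_n)\Delta}B_0[y](\tau_n)-3\int_{\tau_n}^te^{i(t-t')\Delta}T_0[y]\,dt'.
\]
By Lemma \ref{ops}, $\NN_n$ is Lipschitz on bounded subsets of $S(\R)$, uniformly in $n$. For $y=w_n$
and $y=U_n$ we have
\begin{equation}\label{each}
y=e^{i(t-\tau_n)\Delta}y(\tau_n)+\NN_n(y)+o(1)\quad\text{in }S .
\end{equation}
For solutions of \eqref{cub} this is exact, by \eqref{nf1}. If $|\xi_n|\to\infty$, then
$\sup_t\|U_n(t)\|_{(0)}\to0$ by Lemma \ref{weaknorm} (i), because $\{e^{-it\Delta}U(t)\}$ is
precompact. So $B_0[U_n]\to0$ in $S$, and \eqref{each} follows from Lemma \ref{dec} (i) and
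\eqref{nls}.

Step 1 implies $\|U_nw_n\|_{L^3_{tx}}\to0$, as one sees by approximating $U$ by bounded functions
with compact support. Hence $(U_n+w_n)^3=U_n^3+w_n^3+o(1)$ in $L^2_{tx}$, and
\begin{equation}\label{Ferr}
\|F_{\tilde u_n}-\overline{\tilde u_n}^3\|_{L^2_{tx}}\to0 .
\end{equation}
By Lemma \ref{dec} (ii) and duality, $T_0[U_n+w_n]=T_0[U_n]+T_0[w_n]+o(1)$ in $L^{6/5}_{tx}$. Next,
for any sequence $t_n$,
\[
\|B_0(\cdot,\overline{U_n}(t_n),\overline{w_n}(t_n))\|_{L^2\to L^2}\to0 .
\]
Indeed, if $|\xi_n|\to\infty$ or $|t_n|\to\infty$, then $\|U_n(t_n)\|_{(0)}\to0$ and \eqref{B2}
applies. If $\xi_n\equiv0$ and $t_n$ converges, we use Step 1 and the last claim of Lemma \ref{ops}.
Together with \eqref{B6}, this gives $B_0[U_n+w_n]=B_0[U_n]+B_0[w_n]+o(1)$ in $S$. By \eqref{nf1}
and \eqref{Ferr} we conclude that
\[
\II_{\tau_n}[\tilde u_n]=\NN_n(U_n+w_n)+o(1)=\NN_n(U_n)+\NN_n(w_n)+o(1)\quad\text{in }S .
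\]
Since $U_n(\tau_n)+w_n(\tau_n)-u_n(\tau_n)\to0$ in $L^2$, \eqref{each} and \eqref{Ferr} show that
$\tilde u_n-e^{i(t-\tau_n)\Delta}u_n(\tau_n)-\II_{\tau_n}[\tilde u_n]\to0$ in $X(\R)$. By
Proposition \ref{stab}, $u_n$ is bounded in $X(\R)$.
\end{proof}

Let $\KK$ be the set of data of mass $M_c$ whose maximal solution has infinite $L^6$ norm in both
time directions. It is invariant under the flow and the symmetries, and it is closed by
Corollary \ref{local} (ii), (iv). It is not empty. Indeed, since $L(M_c+1/n)=\infty$, there is a
sequence as in Proposition \ref{PS}, and its limit lies in $\KK$ by the same parts of
Corollary \ref{local}.

For $\varphi\ne0$ define the frequency scale $N(\varphi)>0$ by
$\|e^{N(\varphi)^{-2}\Delta}\varphi\|_2=\frac12\|\varphi\|_2$. It is continuous in $\varphi$,
invariant under translations, and $N(\lambda^{1/2}\varphi(\lambda\,\cdot))=\lambda N(\varphi)$. By
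Proposition \ref{PS}, the set $\{\varphi\in\KK:N(\varphi)=1\}$ is compact modulo translations. So
there are points $x(\varphi)$ such that
\begin{equation}\label{tight}
\lim_{r\to\infty}\sup_{\varphi\in\KK}\Big(\|P_{>rN(\varphi)}\varphi\|_2
+\|\varphi\|_{L^2(|x-x(\varphi)|>r/N(\varphi))}\Big)=0 .
\end{equation}
We call a maximal solution with values in $\KK$ a \emph{minimal solution}, and write
$N(t)=N(u(t))$. By compactness and Corollary \ref{local} (i), there is $\tau_*>0$ with the following
property. If a minimal solution is defined at $t'$, then it is defined for
$|t-t'|\le\tau_*N(t')^{-2}$, and on this interval its $L^6$ norm is at most $1$ and
$\frac12\le N(t)/N(t')\le2$.

Starting from any time $t_0$, put $t_{k+1}=t_k+\tau_*N(t_k)^{-2}$ for $k\ge0$ and
$t_{k-1}=t_k-\tau_*N(t_k)^{-2}$ for $k\le0$. Let $N_k=N(t_k)$ and $J_k=[t_k,t_{k+1}]$. The $J_k$
cover the lifespan, since $N(t)$ is continuous, and
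\begin{equation}\label{Jk}
\tfrac12\le\frac{N_{k+1}}{N_k}\le2,\quad \tfrac14\le\frac{N(t)}{N_k}\le4\ \text{ on }J_k,\quad
|J_k|\sim N_k^{-2},\quad\|u\|_{L^6(J_k\times\R)}\le1 .
\end{equation}
The next lemma is a simplified form of the reduction in \cite{KTV}.

\begin{lemm}\label{two}
There is a minimal solution of one of the following two types.\\
{\rm (a)} It is global and $N(t)\le4$ on $\R$.\\
{\rm (b)} It is defined on $(0,\infty)$ and $N(t)\sim t^{-1/2}$ there.
\end{lemm}
\begin{proof}
Take any minimal solution $u$. Suppose that for every $\ell$ there is $k$ with $N_{k'}\le2N_k$
whenever $|k'-k|\le\ell$. Rescale so that $t_k=0$ and $N_k=1$. The resulting solutions satisfy
$N(t)\le4$ for $|t|\le c\ell$. After translations, a subsequence of their data converges in $\KK$. By
Corollary \ref{local} (ii), the limiting solution has $N(t)\le4$ on its lifespan. So it is global.

Otherwise there is $\ell$ such that the numbers $N_i^*=\max_{i\ell\le k<(i+1)\ell}N_k$ satisfy
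$\max(N^*_{i-1},N^*_{i+1})>2N_i^*$ for all $i$. By induction, either $N^*_{i-1}>2N^*_i$ for all
$i\le0$, or $N^*_{i+1}>2N_i^*$ for all $i\ge0$. The second case is reduced to the first by time
reversal. In the first case $\sum_{k'<k}|J_{k'}|\sim_\ell N_k^{-2}$ for $k\le0$. So $t_-$ is finite,
say $t_-=0$, and $N(t)\sim t^{-1/2}$ for small $t$. After translations, the solutions
$\lambda^{1/2}u(\lambda^2t,\lambda x)$ converge at $t=1$ along a sequence $\lambda\to0$. The limiting
solution has $N(t)\sim t^{-1/2}$ at all positive times of its lifespan. So the lifespan contains
$(0,\infty)$.
\end{proof}

\section{Long-time estimates}
In this section $u$ is a minimal solution, and implicit constants may depend on $M_c$. Let
$c_0=2^{-9}$ and $\omega(x)=(1+x^2)^{-1}$. We define the local norms
\[
[f]_p(x)=\Big(\int\omega(x-y)\|f\|^2_{L^p(y,y+1)}\,dy\Big)^{1/2}.
\]
Write $u^l=P_{\le c_0}u$ and $u^h=P_{>c_0}u$. We measure the high frequencies by
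\[
e_1(u)=\int[u^h]_6^2[u]_6^4\,dx,\quad
e_\lambda(u)=\lambda^2e_1\big(\lambda^{-1/2}u(\cdot/\lambda)\big),\quad
E_\lambda(I)=\int_Ie_\lambda(u(t))\,dt .
\]
The notation $f\prec_p\kappa$ means that $\|f\|_{L^p(x,x+1)}\lesssim\kappa(x)$ for all $x$. The
majorant $\kappa$ will always be a multiple of a product of boundedly many local norms. Hence
$\kappa(x+y)\lesssim(1+|y|)^C\kappa(x)$.

\begin{lemm}\label{rules}
{\rm (i)} $f\prec_p[f]_p$, and $f\prec_p[g]_q$ implies $[f]_p\lesssim[g]_q$. Also
$[f]_2\le[f]_6$, $[f]_2\lesssim\|f\|_2$, and $\|[f]_p\|_p\sim\|f\|_p$ for $p=2,6$.\\
{\rm (ii)} Let $f\prec_p\kappa$ with $1<p<\infty$. Then $g*f\prec_\infty\kappa$ for a fixed
$g\in\mathcal S(\R)$. Also $P^\pm f\prec_p\kappa$, where $P^\pm$ has the symbol
$\ee_{\pm\xi>0}(1-\chi(\xi/\mu))$ with a fixed $\mu>0$.\\
{\rm (iii)} $B_1(f_1,f_2,f_3)\prec_p[f_1]_p[f_2]_2[f_3]_2$ for $p=2,6$. If $f_3\prec_2\kappa$, then
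$T_1(f_1,f_2,f_3)\prec_{6/5}[f_1]_6[f_2]_6\,\kappa$.
\end{lemm}
\begin{proof}
Part (i) follows from $\omega*\omega\lesssim\omega$ and the inequalities of H\"older and Young. The
first claim in (ii) is immediate. For the other claims, split each input into its parts inside and
outside $(x-1,x+2)$. If all the parts are inside, use the $L^p$ bound for $P^\pm$, or
Lemma \ref{ops}. Otherwise only the region $|y|\ge1$ of the kernel matters, where it decreases faster
than any power; see \eqref{kernel}.
\end{proof}

In particular $[u^h]_p\lesssim[u]_p$, $[u^l]_6\lesssim[u]_2\lesssim1$, and
\begin{equation}\label{Etriv}
E_\lambda(I)\lesssim\|u\|^6_{L^6(I\times\R)}\qquad\text{uniformly in }\lambda .
\end{equation}
A plain frequency truncation of $u$ would produce cubic errors, which $E_\lambda$ does not control.
We remove them by the normal form.

\begin{lemm}\label{reg}
Let $\lambda>0$, $P=P_{\le2\lambda}$ and
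\[
v=Pu-PB_\lambda[u]+B_\lambda[Pu],\qquad f=\LL v-\p_x(\overline v^3).
\]
Then $v$ and $f$ have spectra in $[-36\lambda,36\lambda]$, $f\in L^1_{\rm loc}L^2$, and
$\|u-v\|_p\lesssim\|P_{>c_0\lambda}u\|_p$ for $p=2,6$. If $\lambda=1$, then
$[u-v]_p\lesssim[u^h]_p$ for $p=2,6$. If $\Phi\in L^\infty$ has spectrum in
$[-c_0\lambda,c_0\lambda]$, then at almost every time
\begin{equation}\label{err}
\Big|\int\Phi gf\,dx\Big|\lesssim\lambda\|\Phi\|_\infty e_\lambda(u),\qquad
g\in\{\lambda\overline v,\ \p_x\overline v,\ v^3\}.
\end{equation}
\end{lemm}
\begin{proof}
By scaling let $\lambda=1$. Apply Lemma \ref{NF} to $u$ and to $Pu$. Since
$PR_1[u]=R_1[u]=R_1[Pu]$, we get
\begin{equation}\label{fform}
f=\p_x\big((P\overline u)^3-\overline v^3\big)+3T_1(P\overline u,P\overline u,P(u^3))-3PT_1[u].
\end{equation}
This gives the first two claims. From now on we fix the time and regard $v$ and \eqref{fform} as
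polynomial functions of $u,\overline u$. If $u$ has spectrum in $[-\frac14,\frac14]$, then
$B_1[u]=0$, $v=u$ and $f=0$. So when we substitute $u=u^l+u^h$, every nonzero term of $u-v$ contains
$u^h$. The bounds for $u-v$ follow from Lemma \ref{rules}.

Make the same substitution in $G(u)=\int\Phi gf\,dx$. This is a sum of multilinear forms of degrees
between $6$ and $18$. In a term with exactly one factor $u^h$, only frequencies of $u^h$ up to
$35c_0<\frac18$ contribute. So we may replace this factor by $P_{\le1/8}u^h$. Since
$G(u^l+\theta P_{\le1/8}u^h)=0$ for all real $\theta$, the terms with at most one factor $u^h$ add up
to zero.

By Lemma \ref{rules}, each remaining term is at most $C\|\Phi\|_\infty\int\prod_j[u_j]_{p_j}dx$,
where $u_j\in\{u^l,u^h\}$. Here $p_j=6$ for the five arguments in a term with $T_1$, and $p_j=2$
otherwise, because all the other factors have bounded spectrum. Every factor of this product is
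$O(1)$, except at most five factors $[u^h]_6$. Keep six factors, among them all the exceptional ones
and at least two with $u_j=u^h$. This bounds the product by $C[u^h]_6^2[u]_6^4$.
\end{proof}

We fix an even real function $\zeta\in\mathcal S(\R)$ with spectrum in $[-c_0/2,c_0/2]$ and
$\zeta\ge1$ on $[-2,2]$. If $\LL v=\p_x(\overline v^3)+f$, a direct computation gives
\begin{equation}\label{masslaw}
\p_t\rho+\p_xj=2\re(\overline vf),\qquad
\rho=|v|^2,\quad j=2\im(\overline v\,\p_xv)-\tfrac32\re v^4 .
\end{equation}
The next lemma uses the fact that a high frequency wave moves faster than the density $\rho$, and
so crosses it only once.

\begin{lemm}\label{key}
There is $\Lambda\ge2$, depending only on $M_c$, with the following property. Let
$0<\eps\le\frac12$ and $\lambda>0$, and let $I$ be a compact interval with
\[
E_\lambda(I)\le\eps^3,\qquad\sup_{t\in I}\|P_{>c_0\eps^2\lambda}u(t)\|_2\le\eps .
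\]
Let $t,t'\in I$ and $D=E_\lambda(I)+\|P_{>c_0\lambda}u(t')\|_2^2$. Then, with constants independent
of $\eps$,
\begin{equation}\label{keyest}
E_{\Lambda\lambda}(I)\lesssim\eps^2D,\qquad
\|P_{>c_0\Lambda\lambda}u(t)\|_2^2\lesssim\eps^2\|P_{>c_0\lambda}u(t)\|_2^2+D .
\end{equation}
\end{lemm}
\begin{proof}
Let $\lambda=1$. By Bernstein's inequality, $[u]_2\lesssim\eps$ on $I\times\R$. Take $v$ from
Lemma \ref{reg} and put
\[
\sigma=\omega*\rho\sim[v]_2^2,\qquad\tn{z}^2=\int_I\!\int[z]_6^2[u]_6^4\,dxdt .
\]

{\it Step 1. There is $\mu\ge2$, depending only on $M_c$, such that
\begin{equation}\label{smooth}
\tn z^2\lesssim\eps^2\Big(\|z\|_{S(I)}^2+\int_I\!\int|z||\LL z|\,dxdt\Big)
\end{equation}
whenever $\|z\|_S<\infty$, $\LL z\in L^{6/5}_{tx}$, and $z$ has spectrum in one of the half-lines
$\pm[\mu,\infty)$.}

By approximation we may assume that the spectrum of $z$ is also bounded. Let
$\Phi(x)=\int_{-\infty}^x\zeta^2*\omega$ and $\Psi=\Phi*\rho$. Then $|\Psi|\lesssim1$ and
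$\p_x\Psi=\zeta^2*\sigma$. Since $v$ has bounded spectrum, $|v|+|\p_xv|\lesssim[v]_2\lesssim1$. So
$|j|\lesssim\sigma$, and $\omega*|j|\lesssim\sigma$. The function $\Phi$ is bounded and has spectrum
in $[-c_0,c_0]$. Thus \eqref{masslaw} and \eqref{err} give
\[
|\p_t\Psi|\le C_1\p_x\Psi+Ce_1(u),
\]
where $C_1$ depends only on $M_c$. Take $\mu=C_1+2$. We have
\[
\frac d{dt}\int\Psi|z|^2\,dx=\int\p_t\Psi|z|^2+2\p_x\Psi\im(\overline z\,\p_xz)
+2\Psi\re(\overline z\LL z)\,dx .
\]
The function $z_y=\zeta(\cdot-y)z$ has spectrum in $\pm[\mu-1,\infty)$. Therefore
\[
\pm\int\p_x\Psi\im(\overline z\,\p_xz)\,dx=\int\sigma(y)\|z_y\|^2_{\dot H^{1/2}}\,dy
\ge(\mu-1)\int\p_x\Psi|z|^2\,dx .
\]
So the term with $C_1$ can be absorbed. By Sobolev's inequality,
$\|z\|_{L^6(y,y+1)}\lesssim\|z_y\|_{\dot H^{1/2}}$. We integrate in time and use $E_1(I)\le1$ and
$\omega*\sigma\lesssim\sigma$. This gives
\[
\int_I\!\int\sigma[z]_6^2\,dxdt\lesssim\|z\|_S^2+\int_I\!\int|z||\LL z|\,dxdt .
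\]
By Lemma \ref{reg}, $[u]_6\lesssim[v]_2+[u^h]_6$ and $[v]_2\lesssim[u]_2\lesssim\eps$. Hence
$[u]_6^4\lesssim\eps^2\sigma+[u^h]_6^4$. Finally,
$\iint[z]_6^2[u^h]_6^4\lesssim\|z\|_S^2E_1(I)^{2/3}\le\eps^2\|z\|_S^2$. This proves \eqref{smooth}.

\smallskip
{\it Step 2. Application to the solution.}

With this $\mu$, let $z^\pm=P^\pm(u-B_1[u])$. We have $P^\pm R_1=0$ and $B_1[u^l]=T_1[u^l]=0$. So
\eqref{nf2} and Lemma \ref{rules} give
\begin{equation}\label{zpm}
\LL z^\pm\prec_{6/5}[u^h]_6[u]_6^4,\qquad B_1[u]\prec_p\eps^2[u^h]_p\quad(p=2,6).
\end{equation}
Consequently, for every subinterval $I'\subset I$ and every $z$,
\begin{equation}\label{pair}
\int_{I'}\!\int|z||\LL z^\pm|\,dxdt\lesssim E_1(I')^{1/2}\tn z .
\end{equation}
First take $z=e^{it\Delta}\varphi$, where $\varphi$ has spectrum in $\pm[\mu,\infty)$. By
\eqref{smooth}, $\tn z\lesssim\|\varphi\|_2$. By duality, the increment of $e^{-it\Delta}z^\pm$ over
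$I'$ is $O(E_1(I')^{1/2})$ in $L^2$. Since $E_1$ is additive, the $2$-variation of
$e^{-it\Delta}z^\pm$ on $I$ is $O(E_1(I)^{1/2})$. Also $\|z^\pm(t')\|_2\lesssim\|u^h(t')\|_2$. So
Proposition \ref{UV} (i) gives $\|z^\pm\|_S^2\lesssim D$.

Next take $z=z^\pm$ in \eqref{smooth} and \eqref{pair}. We get
$\tn{z^\pm}^2\lesssim\eps^2(D+D^{1/2}\tn{z^\pm})$, and so $\tn{z^\pm}^2\lesssim\eps^2D$. Since
$P_{>\mu}u=z^++z^-+P_{>\mu}B_1[u]$, \eqref{zpm} now yields
\[
\tn{P_{>\mu}u}^2\lesssim\eps^2D,\qquad
\|P_{>\mu}u(t)\|_2^2\lesssim D+\eps^2\|u^h(t)\|_2^2 .
\]
Put $\Lambda=\mu/c_0$. The local norms at the length scale $1/\Lambda$ are bounded pointwise by
$C_\Lambda$ times those at scale $1$. Hence $E_\Lambda(I)\lesssim\tn{P_{>\mu}u}^2$, and
\eqref{keyest} follows.
\end{proof}

Let
\[
H_\lambda(t)=\int\min(1,|\xi|/\lambda)^8|\widehat u(t,\xi)|^2\,d\xi .
\]
This quantity is bounded, and by \eqref{tight} it tends to zero when $N(t)/\lambda\to0$.

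\begin{prop}\label{long}
For all $\lambda>0$ and all integers $k_1<k_2$,
\[
E_\lambda([t_{k_1},t_{k_2}])\lesssim\sum_{k_1\le k<k_2}\Big(\frac{N_k}\lambda\Big)^8+H_\lambda(t_{k_2}).
\]
\end{prop}
\begin{proof}
Write $J=[t_{k_1},t_{k_2}]$, and let $A_\lambda$ be the right-hand side. Fix $\eps$ so small that the
first estimate in \eqref{keyest} gives $E_{\Lambda\lambda}(I)\le\frac14\Lambda^{-8}D$. By
\eqref{tight} there is $\delta>0$ such that $N_k\le\delta\lambda$ implies
$\|P_{>c_0\eps^2\lambda}u\|_2^2\le\eps^3$ on $J_k$. We call such intervals $J_k$ good.

The number $n$ of the other intervals in $J$ is $O(A_\lambda)$. Each of them contributes $O(1)$ to
$E_{\Lambda\lambda}(J)$, by \eqref{Jk} and \eqref{Etriv}. Now take a connected component of the union
of the good intervals in $J$. Cut it, starting from the left, into intervals $I$ with
$E_\lambda(I)=\eps^3$ and a last one with $E_\lambda(I)\le\eps^3$. On each of them apply
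Lemma \ref{key} with $t'$ the right endpoint. We have $D\le2E_\lambda(I)$, except on the last
interval. The right endpoint of the last interval is either $t_{k_2}$ or the left endpoint of an
interval which is not good. Summing up, we obtain
\[
E_{\Lambda\lambda}(J)\le\tfrac12\Lambda^{-8}E_\lambda(J)+Cn+\|P_{>c_0\lambda}u(t_{k_2})\|_2^2
\le\tfrac12\Lambda^{-8}E_\lambda(J)+CA_\lambda .
\]
We iterate this towards $\lambda=0$. Since $A_{\lambda/\Lambda}\le\Lambda^8A_\lambda$, and
$E_\lambda(J)$ is bounded in $\lambda$ by \eqref{Etriv}, the result follows.
\end{proof}

\section{The interaction Morawetz estimate}
Let $a(x)=\int_0^x\zeta^2*\zeta^2$. This function is bounded and has spectrum in $[-c_0,c_0]$. Its
derivative is a nonnegative Schwartz function, and $a'\ge1$ on $[-1,1]$. For a function $v$ we put
\[
w=i\p_xv+\overline v^3,\qquad h=\im(\overline v\,\p_xv)-\tfrac12\re v^4 .
\]
Thus \eqref{cub} reads $\p_tv=\p_xw$, and $h$ is its Hamiltonian density.

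\begin{lemm}\label{mor}
Let $I$ be compact, $v\in L^\infty(I;H^3)$, $f\in L^1(I;H^1)$ and $\LL v=\p_x(\overline v^3)+f$. Let
$n(t)$ be positive and Lipschitz, and define
\[
\MM(t)=\iint a(n(t)(x-y))h(t,x)\rho(t,y)\,dxdy .
\]
Then, for almost every $t$,
\begin{equation}\label{morest}
\begin{split}
\MM'\ge{}&\frac7{32}\,n\iint a'(n(x-y))\rho(x)^3\rho(y)\,dxdy+\mathcal E\\
&-C\Big(n^3+\frac{|n'|^2}{n^3}+\Big(n^2+\frac{|n'|}n\Big)\|v\|_4^4\Big),
\end{split}
\end{equation}
where $C$ depends only on $\sup_t\|v(t)\|_2$ and
\[
\mathcal E=\iint a(n(x-y))\Big\{\big(\p_x\im(\overline vf)-2\re(\overline wf)\big)(x)\rho(y)
+2h(x)\re(\overline vf)(y)\Big\}dxdy .
\]
\end{lemm}
\begin{proof}
Write $v^4=\alpha+i\beta$. From the definition of $h$ we have
$\p_th=-2\re(\overline w\,\p_tv)+\p_x\im(\overline v\,\p_tv)$. Since $\p_tv=\p_xw+f$,
\begin{equation}\label{hlaw}
\p_th+\p_x\Theta=\p_x\im(\overline vf)-2\re(\overline wf),\qquad
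\Theta=|w|^2-\im(\overline v\,\p_xw).
\end{equation}
For every real $\theta$,
\[
|i\p_xv+\theta\overline v^3|^2=|\p_xv|^2+\theta^2\rho^3-\tfrac\theta2\p_x\beta,\qquad
\im(\overline v\,\p_xw)=\tfrac12\p_x^2\rho-|\p_xv|^2-\tfrac34\p_x\beta .
\]
Put $q=i\p_xv+\frac58\overline v^3$ and
$b=-\re(\overline vq)=\im(\overline v\,\p_xv)-\frac58\alpha$. Then
\begin{equation}\label{alg}
\Theta=2|q|^2+\tfrac7{32}\rho^3+\tfrac78\p_x\beta-\tfrac12\p_x^2\rho,\qquad
h=b+\tfrac\alpha8,\qquad j=2\big(b-\tfrac\alpha8\big).
\end{equation}
For $s\in\R$ let $d\pi_s(x)=\zeta(nx-s)^2dx$ and $\pi_s(g)=\int g\,d\pi_s$. Note that
$a'(n(x-y))=\int\zeta(nx-s)^2\zeta(ny-s)^2ds$. By \eqref{masslaw} and \eqref{hlaw},
$\MM'=\int(nG_1+n'G_2)\,ds+\mathcal E$, where
\[
G_1=\pi_s(\Theta)\pi_s(\rho)-\pi_s(h)\pi_s(j),\qquad
G_2=\iint(x-y)h(x)\rho(y)\,d\pi_s(x)d\pi_s(y).
\]
We may assume $v(t)\ne0$, so that $\pi_s(\rho)>0$. Let $\xi=\pi_s(b)/\pi_s(\rho)$ and
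\[
D=\pi_s(\rho)\pi_s(|q+\xi v|^2)=\pi_s(\rho)\pi_s(|q|^2)-\pi_s(b)^2 .
\]
By \eqref{alg}, $\pi_s(h)\pi_s(j)\le2\pi_s(b)^2$. Hence
\[
G_1\ge2D+\tfrac7{32}\pi_s(\rho^3)\pi_s(\rho)
+\pi_s\big(\tfrac78\p_x\beta-\tfrac12\p_x^2\rho\big)\pi_s(\rho).
\]
In $G_2$ we substitute $h=-\re(\overline v(q+\xi v))+\xi\rho+\alpha/8$. The term $\xi\rho$
contributes nothing, by antisymmetry. The Cauchy--Schwarz inequality gives
\[
|n'G_2|\le2nD+\iint\Big(\frac{|n'|^2}{8n}(x-y)^2\rho(x)+\frac{|n'|}8|x-y|\rho(x)^2\Big)\rho(y)\,
d\pi_s(x)d\pi_s(y).
\]
The terms with $D$ cancel. We integrate in $s$ and move the derivatives from $\beta$ and $\rho$ to
$a'$. Since $a''$, $a'''$, $xa'$ and $x^2a'$ are bounded, \eqref{morest} follows.
\end{proof}

Let $u$ be a minimal solution. By \eqref{tight}, at each time there is an interval of length
$1/N(t)$ on which $u(t)$ has mass at least a fixed positive constant. The same is true of $v(t)$ if
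$\|u(t)-v(t)\|_2$ is small enough. In that case H\"older's inequality on this interval gives
\begin{equation}\label{lower}
\iint a'(n(x-y))\rho(x)^3\rho(y)\,dxdy\gtrsim N(t)^2\qquad\text{for }0<n\le N(t).
\end{equation}
To control the terms with $n'$ we flatten the narrow peaks of the sequence $N_k$. The idea is due to
Dodson (\cite{Do15}).

\begin{lemm}\label{flat}
Let $\ell\ge1$ and $\nu_k=\max_{\mathcal B\ni k}\min_{i\in\mathcal B}N_i$, where $\mathcal B$ runs
over the blocks of $\ell$ consecutive integers. Put $d_k=|\nu_{k+1}-\nu_k|$. Then
$2^{-\ell}N_k\le\nu_k\le N_k$ and $\frac12\le\nu_{k+1}/\nu_k\le2$. If $d_k\ne0$, then
$\nu_k\ge N_k/2$. Moreover,
\begin{equation}\label{TV}
\sum_{k_1\le k<k_2}d_k\le\frac2\ell\sum_{k_1\le k<k_2}\nu_k+\nu_{k_1}+\nu_{k_2}.
\end{equation}
\end{lemm}
\begin{proof}
The first two claims follow from \eqref{Jk}; for the second, shift the block by one. Suppose that
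$\nu_{k+1}<\nu_k$. Then an optimal block for $k$ ends at $k$. Shifting it gives
$\nu_{k+1}\ge\min(\nu_k,N_{k+1})$, so $\nu_k>\nu_{k+1}=N_{k+1}\ge N_k/2$. In the same way
$\nu_k<\nu_{k+1}$ implies $\nu_k=N_k$. For each $\theta>0$ the set $\{k:\nu_k>\theta\}$ is a union of
blocks of length $\ell$. So its indicator function satisfies \eqref{TV}. Integrate in $\theta$.
\end{proof}

\begin{prop}\label{noa}
There is no minimal solution of type {\rm (a)}.
\end{prop}
\begin{proof}
Let $u$ be such a solution. We shall choose large numbers $R$, $\ell$, $\lambda$ in this order; the
constants $c$ and $C$ below do not depend on them. Let $v$ be given by Lemma \ref{reg}. Let $n$ be
affine on each $J_k$, with $n(t_k)=\nu_k/R$. For large $R$ and $\lambda$ we have
$n\le N(t)\le4\le\lambda$. By \eqref{tight} and Lemma \ref{reg}, \eqref{lower} holds at all times.

By Bernstein's inequality, Lemma \ref{reg} and H\"older's inequality,
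\[
\|h\|_1\lesssim\|\p_xv\|_2\lesssim\|\p_xP_{\le c_0\lambda}u\|_2+\lambda\|P_{>c_0\lambda}u\|_2
\lesssim\lambda H_\lambda^{1/8}\lesssim\lambda .
\]
In particular $|\MM(t)|\lesssim\lambda H_\lambda(t)^{1/8}$. The functions $a(n\,\cdot)*\rho$,
$\lambda^{-1}\p_x(a(n\,\cdot)*\rho)$ and $\lambda^{-1}a(n\,\cdot)*h$ are $O(1)$ and have spectra in
$[-c_0\lambda,c_0\lambda]$. So \eqref{err} gives $|\mathcal E|\lesssim\lambda e_\lambda(u)$.

On $J_k$ we have $n\sim\nu_k/R$ and $|n'|\sim d_kN_k^2/R$. By \eqref{Jk},
\[
\int_{J_k}\|v\|_4^4\,dt\le\int_{J_k}\|v\|_2\|v\|_6^3\,dt\lesssim N_k^{-1}.
\]
If $d_k\ne0$, then $d_k\le\nu_k\sim N_k$. Integrating \eqref{morest} over $J_k$, we therefore obtain
\[
\MM(t_{k+1})-\MM(t_k)\ge\Big(\frac cR-\frac C{R^2}\Big)\nu_k-CRd_k-C\lambda E_\lambda(J_k).
\]
We sum over $k_1\le k<k_2$ and use \eqref{TV}, Proposition \ref{long} and
$N_k^8\lesssim N_k\le2^\ell\nu_k$. This gives
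\[
\Big(\frac cR-\frac C{R^2}-\frac{CR}\ell-\frac{C2^\ell}{\lambda^7}\Big)\sum_{k_1\le k<k_2}\nu_k
\le C\sum_{k\in\{k_1,k_2\}}\big(\lambda H_\lambda(t_k)^{1/8}+RN_k\big).
\]
Choose $R$, $\ell$, $\lambda$ so that the coefficient on the left is positive. The right-hand side is
bounded uniformly in $k_1$ and $k_2$, so $\sum_{k\in\Z}\nu_k<\infty$. Hence $N_k\to0$, and thus
$H_\lambda(t_k)\to0$, as $|k|\to\infty$. Letting $k_1\to-\infty$ and $k_2\to\infty$ now gives
$\sum\nu_k=0$, which is impossible.
\end{proof}

\begin{prop}\label{nob}
There is no minimal solution of type {\rm (b)}.
\end{prop}
\begin{proof}
Let $u$ be such a solution, fix $t>0$, and start the partition at $t_0=t$. Then $t_k$ grows
geometrically, so $\sum_{k\ge0}N_k^8\lesssim N(t)^8$ and $H_\lambda(t_k)\to0$ as $k\to\infty$. By
Proposition \ref{long}, $E_\lambda([t,\infty))\lesssim(N(t)/\lambda)^8$. Fix a small $\eps$. For
$\lambda\ge C_\eps N(t)$, Lemma \ref{key} applies on $[t,t']$ for every $t'>t$. Letting
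$t'\to\infty$, we get
\[
\|P_{>c_0\Lambda\lambda}u(t)\|_2^2\le\tfrac12\Lambda^{-8}\|P_{>c_0\lambda}u(t)\|_2^2+C(N(t)/\lambda)^8 .
\]
Iteration gives $\|P_{>\lambda}u(t)\|_2\lesssim(N(t)/\lambda)^4$ for all $\lambda>0$. Thus $u$ is
locally bounded in $H^3$, and
\begin{equation}\label{H1}
\|\p_xu(t)\|_2+\|u(t)\|_6^3\lesssim t^{-1/2}.
\end{equation}
So we may take $v=u$ and $f=0$ in \eqref{masslaw} and in Lemma \ref{mor}.

Let $V_r(t)=\iint\min(|x-y|,r)^2\rho(x)\rho(y)\,dxdy$. By \eqref{tight}, $V_r(t)\to0$ as $t\to0$.
Since $|j|+|h|\lesssim|u|(|\p_xu|+|u|^3)$, \eqref{masslaw} and \eqref{H1} give
$|V_r'|\lesssim t^{-1/2}V_r^{1/2}$. Hence $V_r(t)\lesssim t$ uniformly in $r$, and therefore
\[
\iint|x-y||h(x)|\rho(y)\,dxdy\lesssim1\qquad(t>0).
\]
Now take $n$ constant. Since $|a(x)|\lesssim|x|$, we have $|\MM|\lesssim n$. For $T>1$ we divide
\eqref{morest} by $n$, integrate over $[1,T]$, use \eqref{lower}, and let $n\to0$. We get
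$\log T\sim\int_1^TN(t)^2dt\lesssim1$, which fails for large $T$.
\end{proof}

\section{Proof of the well-posedness and the scattering}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
By Lemma \ref{two} and Propositions \ref{noa} and \ref{nob}, the assumption $M_c<\infty$ is false. So
$L(M)<\infty$ for every $M$. A distributional solution in $C(I;L^2)\cap L^6(I\times\R)$ belongs to
$X(I)$. Hence (i) follows from Corollary \ref{local}. That corollary also shows that the flow map is
Lipschitz from each ball of $L^2$ into $X(\R)$, which is (ii) for $s=0$.

Let $s>0$. Let $u$ and $u'$ be solutions with data in a fixed ball of $H^s$, and put $z=u-u'$. Divide
$\R$, with $0$ as a division point, into boundedly many intervals on which
$\|u\|_Y+\|u'\|_Y\le\eta$. Take one of them and let $t'$ be its endpoint nearest to $0$. The
operators $P_{\le N}$ are uniformly bounded for the norms $X$ and $Y$. Also
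$P_{>N}\II_{t'}(u_1,u_2,u_3)$ vanishes if each $u_j$ is replaced by $P_{\le N/8}u_j$. So
Proposition \ref{tri} gives
\begin{align*}
\|P_{>N}u\|_X&\lesssim\|P_{>N}u(t')\|_2+\eta^{1/8}\|P_{>N/8}u\|_X,\\
\|P_{>N}z\|_X&\lesssim\|P_{>N}z(t')\|_2+\eta^{1/8}\|P_{>N/8}z\|_X
+\|z\|_X\big(\|P_{>N/8}u\|_X+\|P_{>N/8}u'\|_X\big),
\end{align*}
and the first estimate holds for $u'$ as well. Multiply by $N^s$ and take the $\ell^2$ norm over
dyadic $1\le N\le N'$. If $\eta$ is small, the terms with $\eta^{1/8}$ are absorbed, up to
$O(\|u\|_X)$ and $O(\|z\|_X)$ respectively. Let $N'\to\infty$ and iterate over the intervals. We
obtain
\begin{equation}\label{Hs}
\sum_{N\ge1}N^{2s}\|P_{>N}u\|^2_{X(\R)}\lesssim\|u(0)\|_{H^s}^2,\qquad
\sum_{N\ge1}N^{2s}\|P_{>N}z\|^2_{X(\R)}\lesssim\|z(0)\|_{H^s}^2 .
\end{equation}
The first bound and continuity in $L^2$ give continuity in $H^s$. The second gives the Lipschitz
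estimate.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Let $\|\cdot\|$ be the norm of $\dot Z^{s_c}$ in case (i) and of $Z^s$ in case (ii). Let
$\|\cdot\|_*$ be the norm $\dot Z^{s_c}_\infty$, so that $\|\cdot\|_*\lesssim\|\cdot\|$. By
Proposition \ref{tame} we can choose $r$ so that, whenever $\|u\|_*,\|v\|_*\le2r$,
\begin{gather*}
\|\II_0[u]-\II_0[v]\|_*\le\tfrac12\|u-v\|_*,\qquad\|\II_0[u]\|\le\tfrac12\|u\|,\\
\|\II_0[u]-\II_0[v]\|\le\tfrac12\|u-v\|+(\|u\|+\|v\|)\|u-v\|_* .
\end{gather*}
We have $\|e^{it\Delta}u_0\|_*\le r$. Let $A\ge\|e^{it\Delta}u_0\|$; the latter is bounded by a
multiple of the Sobolev norm of $u_0$. The map $u\mapsto e^{it\Delta}u_0-i\II_0[u]$ preserves the
closed set $\{\|u\|_*\le2r,\ \|u\|\le2A\}$. On this set it is a contraction with constant $\frac34$
for the equivalent norm $\|\cdot\|+16A\|\cdot\|_*$. This gives existence and Lipschitz dependence.
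Uniqueness follows from the first of the three estimates. Negative times follow from the symmetry
$u\mapsto e^{i\pi/(m+1)}\overline u(-t,-x)$ of \eqref{eq}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{scat}]
Let $(d,m)=(1,3)$. By Corollary \ref{local} (iv), $e^{-it\Delta}u(t)$ converges in $L^2$ as
$t\to\pm\infty$. By \eqref{Hs}, its high frequency tails in $H^s$ are small uniformly in $t$, so it
converges in $H^s$. The bijectivity is Lemma \ref{wave} with $M_c=\infty$.

In the setting of Theorem \ref{main2}, each function $e^{-it\Delta}P_Nu(t)$ has finite $2$-variation
on $[0,\infty)$, and so it converges in $L^2$ as $t\to\infty$. The numbers $\sup_t\|P_Nu(t)\|_H$ are
square summable in $N$. Hence $e^{-it\Delta}u(t)$ converges in $H$. The same argument applies as
$t\to-\infty$.
\end{proof}

\end{document}
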